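# Knotted real parts of simply connected algebraic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the real part of a simply connected real algebraic surface can be topologically knotted: the fundamental group of its complement can have a finite index subgroup which maps onto a non-abelian free group. This happens for Dolgachev surfaces and for surfaces of general type. We also show that one complex deformation class can contain any number of real structures which have the same real part, quotient and action in homology, but are not topologically conjugate.

## §1 Introduction

### 1.1. The main results

Let $X$ be a nonsingular complex projective surface with an anti-holomorphic involution $\operatorname{conj}$. Its fixed point set $X_{\mathbb R}$ has real codimension 2, so it can be viewed as a knot both in $X$ and in the closed 4-manifold $Y=X/\operatorname{conj}$. We address the following question.

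*If $X$ is simply connected, must $\pi_1(X-X_{\mathbb R})$ be abelian?*

The answer is negative. For coprime integers $a$ and $p\geqslant1$, define a word in two letters by

$$r_{a/p}=x^{\varepsilon_0}y^{\varepsilon_1}x^{\varepsilon_2}\cdots y^{\varepsilon_{2p-1}},\qquad \varepsilon_k=(-1)^{\lfloor ka/p\rfloor}.$$

This is the usual relator of a 2-bridge link group (cf. [BZ, Ch. 12]).

A *Dolgachev surface of type $(p,q)$* is a minimal elliptic surface over $\mathbb{CP}^1$ with Euler characteristic 12 and exactly two multiple fibers, of coprime multiplicities $p,q\geqslant2$. These surfaces are simply connected, and those of a given type form one complex deformation class (see [FM]).

**1.1.1. Theorem.** *Let $p,q\geqslant2$ be coprime, and let $a,b$ be integers prime to $p,q$ respectively. There is a real Dolgachev surface $X=X(a/p,b/q)$ of type $(p,q)$ such that*

1. *$X_{\mathbb R}$ is a pair of Klein bottles if $p$, $q$ and $a+b$ are all odd, and a torus otherwise;*
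2. *$Y$ is diffeomorphic to $\#_4\overline{\mathbb{CP}}^2$;*
3. *$\pi_1(Y-X_{\mathbb R})\cong\langle x,y\mid r_{a/p},\,r_{b/q}\rangle$, and $\pi_1(X-X_{\mathbb R})$ is the subgroup of words of even length.*

Call a group *large* if some finite index subgroup maps onto a free group of rank 2.

**1.1.2. Theorem.** *If $p,q\geqslant2$ are coprime and $\frac1p+\frac1q<\frac12$, then $\pi_1(X-X_{\mathbb R})$ is large for some real Dolgachev surface $X$ of type $(p,q)$. It is also large for some simply connected real surfaces with ample canonical class.*

For type $(4,5)$ the real part is a single torus. For type $(3,7)$ the group maps onto the $(2,3,7)$ triangle group, so every Hurwitz group is the deck group of a connected covering of $X$ branched only along $X_{\mathbb R}$.

**1.1.3. Theorem.** *For every $N$ there are $N$ real Dolgachev surfaces of the same type, with $X_{\mathbb R}\cong T^2$, $Y\cong\#_4\overline{\mathbb{CP}}^2$ and isomorphic involutions on the lattices $H_2(X)$, such that no two of their real structures are conjugate by a homeomorphism.*

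By contrast, for a real K3 surface the involution on $H_2(X)$ determines even the real deformation class [Ni].

### 1.2. History of the subject

The model case is $X=\mathbb{CP}^2$, where $Y\cong S^4$ and $X_{\mathbb R}$ is a standard $\mathbb{RP}^2$ [K, M]. Rokhlin conjectured that the closely related Arnold surfaces of real plane curves are also standard. A weak form of his conjecture asks only that their complements have abelian fundamental groups (see [F1, §2]). Finashin proved the conjecture for many curves [F1], and showed that the simply connected quotients of rational and Enriques surfaces are standard [F2].

Our question is the counterpart of the weak conjecture for real parts. It is also a real analogue of Nori's theorem [No] that a nonsingular irreducible curve of positive self-intersection on a simply connected surface has a complement with abelian fundamental group. We have not seen the question printed in this generality, and we know of no earlier non-abelian example. We do not settle Rokhlin's conjecture itself.

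The closest earlier work is that of Finashin, Kreck and Viro [FKV]. They used real Dolgachev surfaces to obtain surfaces in $S^4$ with knot group $\mathbb Z/2$ which are smoothly distinct but topologically equivalent. The use of real multiple fibers is due to them, as is the observation that these fibers leave the quotient unchanged. Recently Jo and Tagliente [JT] constructed exotic involutions under the hypothesis that $X-X_{\mathbb R}$ is simply connected, and verified it for two families of general type. For smooth involutions, knotted fixed point sets have long been known [G].

### 1.3. Structure of the paper

The surfaces $X(a/p,b/q)$ are constructed in §2. Their real parts, quotients and knot groups are found in §3. Theorems 1.1.2 and 1.1.3 are derived from the presentation of the knot group in §4 and §5.

## §2 Real Dolgachev surfaces

### 2.1. The base

Since $\frac1p+\frac1q<1$, the hyperbolic plane $U$ contains an isosceles triangle $T=PQQ'$ with angle $\pi/p$ at $P$ and angles $\pi/2q$ at $Q$ and $Q'$. Let $c_1,c_2$ be the reflections in $PQ$ and $PQ'$, and let $\sigma$ be the half-turn about the midpoint of $QQ'$. By Poincaré's polygon theorem they generate a discrete group

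$$\Lambda=\langle c_1,c_2,\sigma\mid c_1^2,\ c_2^2,\ \sigma^2,\ (c_1c_2)^p,\ (c_1\sigma c_2\sigma)^q\rangle$$

with fundamental domain $T$.

The quotient $D=U/\Lambda$ is a disc with one interior cone point, of order 2. Its boundary consists of the images of $PQ$ and $PQ'$, which meet at two corners, $P$ and $Q$. If $\Lambda^+\subset\Lambda$ is the orientation preserving subgroup, then $U/\Lambda^+\cong\mathbb{CP}^1$ is the double of $D$.

### 2.2. The surface

Put $E=\mathbb C/(\mathbb Z+i\mathbb Z)$, with coordinate $z=\alpha+i\beta$. Let

$$c_1(z)=\bar z,\qquad c_2(z)=\bar z+iu,\qquad \sigma(z)=-z+iv, \tag{$*$}$$

where

$$u=\frac ap,\qquad v=\frac12\Big(\frac ap+\frac bq-1\Big).$$

These maps are involutions, and $\sigma c_2\sigma(z)=\bar z+ib/q$ on $E$. Hence $(*)$ defines an action of $\Lambda$ on $E$, which factors through a finite group. On $U\times E$ the elements of $\Lambda^+$ act holomorphically and the others anti-holomorphically.

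The quotient $(U\times E)/\Lambda^+$ is a finite quotient of a product of compact curves, so it is projective. The rotation groups at $P$ and $Q$ act freely on $E$, by translations. Thus the only singularities are 8 nodes, which come from the half-turns.

Let $X=X(a/p,b/q)$ be the minimal resolution, with the real structure induced by $c_1$. The projection $X\to\mathbb{CP}^1$ is a real elliptic fibration. Its singular fibers are two conjugate fibers of type $I_0^*$ and two real multiple fibers with smooth reduction, of multiplicities $p$ and $q$. So $X$ is a Dolgachev surface of type $(p,q)$. The fibration descends to a map $f\colon Y\to D$.

### 2.3. The corners

Near $P$ let $\varphi$ be the polar angle measured from $PQ$, so that $T$ is the sector $0\leqslant\varphi\leqslant\pi/p$. The stabilizer of $P$ is generated by

$$c_1(\varphi,\alpha,\beta)=(-\varphi,\alpha,-\beta),\qquad \rho(\varphi,\alpha,\beta)=\Big(\varphi+\frac{2\pi}p,\ \alpha,\ \beta+\frac ap\Big).$$

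Near $Q$ the union $T\cup\sigma T$ is a sector of angle $\pi/q$, bounded by $PQ$ and $\sigma(PQ')$. If the polar angle is again measured from $PQ$, the stabilizer of $Q$ is given by the same formulas with $b,q$ in place of $a,p$.

## §3 Proof of Theorem 1.1.1

### 3.1. The real part

The real part is the image of the fixed point sets of the reflections of $\Lambda$ in $U\times E$. It is made of four annuli, indexed by $l\in\mathbb Z/2$:

$$A_l=PQ\times\{\beta=\tfrac l2\},\qquad A'_l=PQ'\times\{\beta=\tfrac a{2p}+\tfrac l2\}.$$

At $P$ the annulus $A_l$ continues along the ray $\varphi=\pi$. Rotate this ray back into $T$ by a power of $\rho$. If $p$ is odd, we find that $A_l$ is joined to $A'_{l+a}$. If $p$ is even, then $a$ is odd and $A_0$ is joined to $A_1$; likewise $A'_0$ is joined to $A'_1$.

The same holds at $Q$, except that $\sigma A'_l$ lies at the level $\beta=\frac b{2q}+\frac{l+1}2$. So for odd $q$ the annulus $A_l$ is joined there to $A'_{l+b+1}$. The direction of the $\alpha$-circle is reversed exactly at these last junctions, since only they involve $\sigma$.

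If $p$, $q$ and $a+b$ are odd, we get two components, each with one reversal. Otherwise we get one component with an even number of reversals. This proves (1).

### 3.2. The quotient

We argue as in [FKV] and [F2, §3.1], and compare $X$ with a rational surface. Two known results are needed:

- Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ [LP].
- If $X_0$ is a real rational surface with $X_{0,\mathbb R}\ne\varnothing$, then $X_0/\operatorname{conj}\cong\#_m\overline{\mathbb{CP}}^2$, where $m=\frac12(\chi(X_0)+\chi(X_{0,\mathbb R}))-2$ [F2, Theorem 1.1.1].

Split $D$ into small neighborhoods $D_P,D_Q$ of the corners and the remaining part $D'$.

**3.2.1. Lemma.** *Both $f^{-1}(D_P)$ and $f^{-1}(D_Q)$ are diffeomorphic to $S^1\times D^3$.*

*Proof.* By 2.3 it suffices to treat $P$. The $\alpha$-circle splits off as a factor. The other factor is a quotient of $D^2\times S^1$, with coordinates $s=|s|e^{i\varphi}$ and $\eta=e^{2\pi i\beta}$.

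Choose $a'$ with $aa'\equiv1\pmod p$. The map $(s,\eta)\mapsto(s\eta^{-a'},\eta^p)$ identifies $(D^2\times S^1)/\rho$ with $D^2\times S^1$, where $c_1$ acts by $(s,\eta)\mapsto(\bar s,\bar\eta)$. The quotient of a solid torus by this involution is a 3-ball. ∎

**3.2.2. Lemma.** *The oriented diffeomorphism type of $f^{-1}(D')$ does not depend on $a,p,b,q$, and is the one obtained by putting $u=v=0$ in $(*)$.*

*Proof.* For all $p,q$ the orbifold $D'$ is a disc with one cone point of order 2 and two disjoint mirror arcs. Its orbifold group is the free product of the three groups of order 2 generated by $c_1,c_2,\sigma$.

Therefore over $D'$ the construction of 2.2 makes sense for every $(u,v)\in\mathbb R^2$. Near the cone point a change of $v$ is undone by a translation of $E$, so the nodes can be resolved simultaneously. We obtain a smooth family of compact manifolds with involution over $\mathbb R^2$, and its members are equivariantly diffeomorphic. ∎

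Let $X_0$ be the minimal resolution of $(\mathbb{CP}^1\times E)/\big((s,z)\sim(-s,-z)\big)$, with the real structure $(s,z)\mapsto(1/\bar s,\bar z)$. It is ruled over $E/\pm1$, hence rational. We have $\chi(X_0)=12$, and $X_{0,\mathbb R}$ is a pair of Klein bottles. So $X_0/\operatorname{conj}\cong\#_4\overline{\mathbb{CP}}^2$.

On the other hand, $X_0$ is the case $p=q=1$, $u=v=0$ of our construction, with a sphere in place of $U$. By the two lemmas, $Y$ and $X_0/\operatorname{conj}$ are obtained from the same manifold by attaching two copies of $S^1\times D^3$. This proves (2).

### 3.3. The knot group

Let $Z$ be the complement in $Y$ of $X_{\mathbb R}\cup f^{-1}(P)\cup f^{-1}(Q)$. It is the disjoint union of $W=f^{-1}(\operatorname{Int}D)$ and two hypersurfaces $H_1,H_2$, which lie over the open sides $PQ$ and $PQ'$.

Over a point of such a side, the two real circles cut $E$ into two open annuli, which the reflection interchanges. Thus each $H_j$ is connected and two-sided, and its two sides correspond to these two annuli. The manifold $W$ retracts onto a fiber of type $I_0^*$. This fiber is a tree of spheres, so $W$ is simply connected.

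By van Kampen's theorem, $\pi_1(Z)$ is free on two generators, and the class of a loop is the word formed by its crossings of $H_1$ and $H_2$. View a loop as a path in $T\times E$, and record a crossing as

- $x$ if it arrives at $PQ\times E$ with $0<\beta<\frac12$, and $x^{-1}$ otherwise;
- $y$ if it arrives at $PQ'\times E$ with $\frac a{2p}-\frac12<\beta<\frac a{2p}$, and $y^{-1}$ otherwise.

Here $\beta$ is taken modulo 1.

We recover $Y-X_{\mathbb R}$ from $Z$ by adding two connected submanifolds of codimension 2, namely the open annuli $f^{-1}(P)-X_{\mathbb R}$ and $f^{-1}(Q)-X_{\mathbb R}$. So $\pi_1(Y-X_{\mathbb R})$ is the quotient of $\pi_1(Z)$ by their meridians.

**3.3.1. Lemma.** *These meridians are represented by $r_{a/p}$ and $r_{b/q}$.*

*Proof.* The first meridian is the image of a small circle about $P$ in $U\times\{z\}$, where we take $\beta=-\delta$ with $0<\delta<\frac1{2p}$. It meets $H_1\cup H_2$ at the angles $\varphi=k\pi/p$, $k=0,\dots,2p-1$.

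Put $\theta_k=\delta+\frac{ka}{2p}$. Modulo 1, the number $\theta_k$ lies in $(0,\frac12)$ exactly when $\lfloor ka/p\rfloor$ is even.

If $k=2j$, apply $\rho^{-j}$. The path then enters $T$ through $PQ$ with $\beta=-\theta_k$. Folded into $T$, it has arrived at $PQ$ with $\beta=\theta_k$, so the letter is $x^{\varepsilon_k}$.

If $k=2j+1$, apply $\rho^{-j}$ again. The path arrives at $PQ'$ with $\beta=-\delta-\frac{ja}p=\frac a{2p}-\theta_k$, so the letter is $y^{\varepsilon_k}$.

At $Q$, the half-turn $\sigma$ acts by $\beta\mapsto v-\beta$. It carries the interval $(\frac a{2p}-\frac12,\frac a{2p})$ which defines $y$ to $(\frac b{2q}-\frac12,\frac b{2q})$. By 2.3, the same computation in the sector $T\cup\sigma T$ gives $r_{b/q}$. ∎

Finally, each crossing takes a lifted path in $X$ from one half of the base $\mathbb{CP}^1$ to the other. So a loop lifts to a loop in $X-X_{\mathbb R}$ exactly when its word has even length. This proves (3). ∎

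## §4 Proof of Theorem 1.1.2

### 4.1. Dolgachev surfaces

We may assume that $q$ is odd. Take $a=1$ and $b=q+1$, and put $G=\pi_1(Y-X_{\mathbb R})$.

The relation $r_{1/p}=1$ is the braid relation $xyx\cdots=yxy\cdots$, with $p$ letters on each side. Adding $q$ to $b$ multiplies $\varepsilon_k$ by $(-1)^k$. So $r_{(q+1)/q}=1$ is the braid relation of length $q$ between $x$ and $y^{-1}$.

In any group, if $s^2=g^n=1$, then $sg$ and $gs$ satisfy the braid relation of length $n$. Indeed, both sides equal $1$ for even $n$ and $s$ for odd $n$.

Consider the triangle reflection group

$$\Delta=\langle s,s',w\mid s^2,\ s'^2,\ w^2,\ (ss')^2,\ (s'w)^p,\ (sw)^q\rangle,$$

and put $x=ss'w$, $y=s'ws$. Then

$$x=s(s'w),\quad y=(s'w)s,\qquad\text{and}\qquad x=s'(sw),\quad y^{-1}=(sw)s'.$$

Both relations hold, so we get a homomorphism $G\to\Delta$.

Since $q$ is odd, its image contains $s'$, and hence $sw$. The subgroup $\langle s',sw\rangle$ is normalized by $s$ and generates $\Delta$ together with $s$. Thus the image has index at most 2. If $p$ is odd as well, the image contains $s$, and $\pi_1(X-X_{\mathbb R})$ maps onto the rotation subgroup of $\Delta$.

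For $\frac1p+\frac1q<\frac12$ the group $\Delta$ acts cocompactly on the hyperbolic plane. Each of its finite index subgroups contains, with finite index, a surface group of genus at least 2, and the latter maps onto a free group of rank 2. Therefore $\pi_1(X-X_{\mathbb R})$ is large.

### 4.2. Surfaces of general type

Take $X$ as in 4.1 and choose a real embedding $X\subset\mathbb{CP}^n$. Positive definite real quadratic forms are Zariski dense among all quadratic forms. By Bertini's theorem, one of them, $F$, cuts out a nonsingular connected curve $C\subset X$.

Let $\pi\colon\widetilde X\to X$ be the double covering $t^2=F$, with the real structure $t\mapsto\bar t$. Its canonical class $\pi^*(K_X+\mathcal O(1))$ is ample, because $K_X$ is nef.

By Nori's theorem [No, Proposition 3.27], quoted in 1.2, the group $\pi_1(X-C)$ is abelian. Hence it is generated by a meridian $\mu$ of $C$. Its subgroup $\pi_1(\widetilde X-\pi^{-1}C)$ is generated by $\mu^2$, a meridian of the ramification curve. So $\widetilde X$ is simply connected.

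Since $F$ is positive at real points, $\widetilde X_{\mathbb R}=\pi^{-1}(X_{\mathbb R})$. Thus $\widetilde X-\widetilde X_{\mathbb R}\to X-X_{\mathbb R}$ is a double covering branched along $C$. Choose the base point on $C$. Every loop can be moved off $C$ except at its ends, and then it lifts to a loop. Hence $\pi_1(\widetilde X-\widetilde X_{\mathbb R})$ maps onto $\pi_1(X-X_{\mathbb R})$, and is large. ∎

## §5 Proof of Theorem 1.1.3

Fix $n$, put $p=4\cdot7^n+1$, and consider

$$X_j=X(7^j/p,\ 1/3),\qquad j=0,\dots,n.$$

The number $p$ is prime to 2, 3 and 7. By Theorem 1.1.1 all the $X_j$ are Dolgachev surfaces of type $(p,3)$, with real part a torus and quotient $\#_4\overline{\mathbb{CP}}^2$. Let $G_j$ be the fundamental group of the complement of the real part in $X_j/\operatorname{conj}$.

**5.1. Lemma.** *The abelianized commutator subgroup $G_j'/G_j''$ is $(\mathbb Z/d_j)^2$, where $d_j=\frac12(7^j+1)$.*

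*Proof.* Write $a=7^j=2g+1$ and $p=2ha+1$, so that $h=2\cdot7^{n-j}\equiv-1\pmod3$.

For $k=2hi+l$ with $0\leqslant i<a$ and $1\leqslant l\leqslant2h$, we have $ka=ip+(la-i)$ with $0<la-i<p$. Hence $\varepsilon_k=(-1)^i$. Also $\varepsilon_{k+p}=-\varepsilon_k$ for all $k$, since $a$ is odd. This gives

$$r_{a/p}=xwy^{-1}w^{-1},\qquad w=\big((yx)^h(xy)^{-h}\big)^g(yx)^h.$$

The group $G_j$ is the quotient by this element of the trefoil group $B=\langle x,y\mid xyx=yxy\rangle$. The element lies in $B'$. So $G_j'/G_j''$ is the quotient of $B'/B''\cong\mathbb Z^2$ by the subgroup spanned by its conjugates.

Put $\zeta=e^{\pi i/3}$, and let $B$ act on $\mathbb C$ by

$$x(z)=\zeta z,\qquad y(z)=\zeta(z-1)+1.$$

This is an action, as both $xyx$ and $yxy$ become $z\mapsto1-z$. We have $xy(z)=\zeta^2z+1$ and $yx(z)=\zeta^2z+\zeta^{-1}$. Thus $xy$ and $yx$ act with order 3, and $(yx)^{-1}xy$ is the translation by $\zeta^{-1}$.

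It follows that $B'/B''$ maps onto the lattice of translations $\mathbb Z[\zeta]$, and hence isomorphically. Conjugation by $x$ or $y$ becomes multiplication by $\zeta$.

Since $h\equiv-1\pmod3$, the element $w$ acts as $\big((yx)^{-1}xy\big)^g(yx)^{-1}$. As $(yx)^{-1}(1)=\zeta^{-1}$, we get $w(1)=(g+1)\zeta^{-1}$.

The relator is a product of two opposite rotations, about $0$ and $w(1)$. It is therefore the translation by $(\zeta-1)w(1)=(g+1)\zeta$. Hence $G_j'/G_j''\cong\mathbb Z[\zeta]/(g+1)$, and $g+1=d_j$. ∎

A homeomorphism conjugating two real structures induces an isomorphism of their groups $G_j$. By the lemma, the real structures of $X_0,\dots,X_n$ are pairwise non-conjugate.

All the lattices $H_2(X_j)$ are isomorphic to $\langle1\rangle\oplus9\langle-1\rangle$. The isometry group of this lattice is arithmetic, so it has only finitely many conjugacy classes of finite subgroups [PR, Theorem 4.3]. Their number does not depend on $n$. For $n$ large enough, $N$ of the surfaces $X_j$ therefore have isomorphic involutions in homology. ∎

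## References

[BZ] G. Burde, H. Zieschang, *Knots*, de Gruyter, 1985.

[F1] S. Finashin, *Rokhlin conjecture and topology of quotients of complex surfaces by complex conjugation*, arXiv:dg-ga/9506007.

[F2] S. Finashin, *Decomposability of quotients by complex conjugation for rational and Enriques surfaces*, Topology Appl. 79 (1997).

[FKV] S. Finashin, M. Kreck, O. Viro, *Non-diffeomorphic but homeomorphic knottings of surfaces in the 4-sphere*, Lecture Notes in Math. 1346 (1988), 157–198.

[FM] R. Friedman, J. Morgan, *Smooth four-manifolds and complex surfaces*, Springer, 1994.

[G] C. McA. Gordon, *On the higher-dimensional Smith conjecture*, Proc. London Math. Soc. 29 (1974), 98–110.

[JT] W. Jo, S. Tagliente, *Exotic involutions on irreducible 4-manifolds from Real Seiberg–Witten theory*, arXiv:2610.40802.

[K] N. Kuiper, *The quotient space of $\mathbb{CP}(2)$ by complex conjugation is the 4-sphere*, Math. Ann. 208 (1974), 175–177.

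[LP] F. Laudenbach, V. Poénaru, *A note on 4-dimensional handlebodies*, Bull. Soc. Math. France 100 (1972), 337–344.

[M] W. Massey, *The quotient space of the complex projective plane under conjugation is a 4-sphere*, Geom. Dedicata 2 (1973), 371–374.

[Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980), 103–167.

[No] M. Nori, *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup. 16 (1983), 305–344.

[PR] V. Platonov, A. Rapinchuk, *Algebraic groups and number theory*, Academic Press, 1994.
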